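\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\pmR}{\partial\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{The boundary local time of super-Brownian motion\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

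\begin{abstract}
Let $L^x$ be the total local time and $\mR$ the range of super-Brownian motion in
dimension $2$ or $3$. Hong proved that, suitably rescaled, $L^xe^{-\lambda L^x}dx$
converges in probability as $\lambda\to\infty$ to a random measure whose support is
$\pmR$. We give a short proof. The two-point functions of the problem satisfy an exact
equation for a single elliptic operator, which does not depend on $\lambda$, and the
maximum principle then gives a polynomial rate of convergence. This rate is fast enough
for an isoperimetric argument to show that the support is all of $\pmR$. No exit
measures, Bessel processes or zero-one laws are used. The proof also gives almost sure
convergence, and settles Hong's conjecture on the set where $0<L^x<1/\lambda$.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Throughout, $d=2$ or $3$, and $X$ is super-Brownian motion in $\R^d$ with generator
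$\Delta/2$ and unit branching rate. We write $\P_{X_0}$ for its law when it starts from
a finite measure $X_0$ with closed support $S(X_0)$, and $\N_z$ for the canonical
measure of a cluster issued from $z$; see \cite{Per02,Leg99}. The occupation measure
$I=\int_0^\infty X_t\,dt$ has a density $L^x$, the total local time \cite{Sug89}. The
range is $\mR=\Supp(I)$. Put
\begin{equation}\label{exponents}
p=\begin{cases}2\sqrt2&\text{if }d=2,\\ (1+\sqrt{17})/2&\text{if }d=3,\end{cases}
\qquad \theta=p-2,\qquad \alpha=\frac{\theta}{4-d},\qquad \lambda_d=2(4-d).
\end{equation}
Thus $p(p+2-d)=2\lambda_d$, with $\theta\approx0.83$ if $d=2$ and $\theta\approx0.56$
if $d=3$.

Mytnik and Perkins \cite{MP19} showed that $\partial\{x:L^x>0\}$ has Hausdorff dimension
$d-\theta$, and Hong, Mytnik and Perkins \cite{HMP20} proved the same for $\pmR$. It was
conjectured in \cite{MP19} that the measures
\begin{equation}\label{Llambda}
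\cL^\lambda(dx)=\lambda^{1+\alpha}L^xe^{-\lambda L^x}\,dx
\end{equation}
converge as $\lambda\to\infty$. Hong \cite{Hong20} proved this, and showed that the
support of the limit, the \emph{boundary local time measure}, is $\pmR$. Hughes
\cite{Hug19} had earlier constructed the analogous measure for the one-dimensional
density at a fixed time.

The proof in \cite{Hong20} computes the limits of three families of second moments,
using Feynman--Kac formulas and a change of measure to Bessel processes of negative
dimension. It also relies on the second moment bounds of \cite{MP19,HMP20}, on exit
measures and their special Markov property, and on a zero-one law for the support. The
proof below needs none of these. Its only inputs about $X$ are the basic facts
(P1)--(P4) in Section~\ref{s2}.

\medskip
\noindent\textbf{Conventions.} Under $\N_z$, ``a.s.'' means almost everywhere. We write
$A\lesssim B$ for $A\le CB$, where, unless we say otherwise, $C$ depends only on $d$ and
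on the function $\psi$ fixed in Section~\ref{s1.3}. Open balls are denoted by $B(x,r)$.
We set $\cO=S(X_0)^c$ under $\P_{X_0}$, and take $X_0=\delta_0$ in this notation when
working under $\N_0$. Results of \cite{Hong20} are numbered as in its arXiv version.

\subsection{Main results}

\begin{theorem}\label{t1}
Under $\N_0$ and under $\P_{\delta_0}$ there is a finite random measure $\cL$ on $\R^d$
such that, a.s.,
\[
\cL^\lambda\to\cL\ \text{ weakly as }\lambda\to\infty,\qquad\text{and}\qquad
\Supp(\cL)=\pmR .
\]
\end{theorem}

Almost sure convergence implies convergence in probability, and convergence in measure
on every set of finite $\N_0$-measure. So Theorem~\ref{t1} contains the main theorem of
\cite{Hong20}, Theorem~1.3, together with Corollary~1.7 there. The next statement covers
Theorems~1.4 and~1.6 of that paper.

\begin{theorem}\label{t2}
Let $X_0$ be a finite measure and $S_\delta=\{x:\dist(x,S(X_0))\ge\delta\}$. Under
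$\P_{X_0}$ there is a random Radon measure $\cL$ on $\cO$ whose support in $\cO$ is a.s.\
$\pmR\cap\cO$. For each $\delta>0$, a.s.\ $\cL^\lambda|_{S_\delta}\to\cL|_{S_\delta}$
weakly as $\lambda\to\infty$.
\end{theorem}

The same argument proves Conjecture~1 of \cite{Hong20}.

\begin{corollary}\label{c3}
Under $\N_0$ and under $\P_{\delta_0}$, a.s.\ the measures
$\lambda^\alpha1(0<L^x<1/\lambda)\,dx$ converge weakly to
$\cL/(\alpha\Gamma(1+\alpha))$ as $\lambda\to\infty$.
\end{corollary}

We do not revisit the Bessel process formulas for the moments of $\cL$, or the exit
measure approximation of $\cL$, which are also obtained in \cite{Hong20}.

\subsection{Approximation from both sides}\label{s1.3}

Fix a radial $\psi\in C_c^\infty(B(0,1))$ with $\psi\ge1_{B(0,1/2)}$, and let
$\psi^x_r=r^{-4}\psi((\cdot-x)/r)$. Write $\chi(x)=1(L^x=0)$ and define
\begin{equation}\label{xi}
\xi^+_r(x)=\exp(-r^{d-4}L^x)-\chi(x),\qquad
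\xi^-_r(x)=\chi(x)\exp(-I(\psi^x_r))-\chi(x).
\end{equation}
Then $0\le\pm\xi^\pm_r\le1$, and $\xi_r^\pm(x)=0$ unless $\mR$ meets $B(x,r)$. The field
$\xi_r^+$ lives on $\{L>0\}$ and the field $\xi_r^-$ lives on $\{L=0\}$.

We show that, after normalization, $\xi^+_r(x)dx$ and $\xi^-_r(x)dx$ have the same limit
as $r\downarrow0$. This forces the limit to be carried by $\pmR$, and a convexity
argument turns the convergence of $\xi^+_r$ into that of $\cL^\lambda$. The key point is
to work with differences from $\chi$, rather than with derivatives in $\lambda$. All the
two-point functions are then bounded, and they solve one equation, \eqref{identity},
whose operator does not depend on $r$.

The $L^2$ Cauchy scheme, and the idea of locating the support through a second
approximation which lives off the range, come from \cite{Hong20}. The role of $|x|^{-p}$
as a solution of the linearized equation comes from \cite{MP19}. Clusters are used to
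pass from $\N_0$ to $\P_{X_0}$ in \cite{Hug19}.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{s2} collects preliminaries and
Section~\ref{s3} treats first moments. Section~\ref{s4} states the second moment
estimate, Proposition~\ref{p2}, and deduces a rate of convergence. The main results are
proved in Section~\ref{s5}, and Proposition~\ref{p2} is proved in Section~\ref{s6}.

\section{Preliminaries on super-Brownian motion}\label{s2}

We use the following known facts.

\begin{itemize}
\item[(P1)] Under $\N_z$, a.s.\ $\mR$ is compact and nonempty
\cite[Ch.~IV]{Leg99}, and $L$ is continuous on $\R^d$ \cite[Theorem~1.2]{Hong18}. The
family $(\N_z)$ is covariant under Euclidean motions, and for $r>0$ and measurable
$\Phi\ge0$,
\[
\N_{rz}(\Phi(L))=r^{-2}\,\N_z\big(\Phi(r^{4-d}L^{\cdot/r})\big).
\]
\item[(P2)] We have $\N_z(\mR\not\subset B(z,r))\lesssim r^{-2}$
\cite[Proposition~V.9]{Leg99}. For $x\ne z$,
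\[
\N_z(x\in\mR)=\N_z(L^x>0)=V(|z-x|),\qquad\text{where }V(t)=\lambda_dt^{-2};
\]
see \cite[Theorem~1.3]{DIP89} and \cite[(2.17)]{MP19}.
\item[(P3)] If $0\le\varphi\in C_c^\infty(\R^d)$, then
$v_\varphi(z)=\N_z(1-e^{-I(\varphi)})$ is a bounded smooth solution of
$\Delta v=v^2-2\varphi$ \cite[Theorem~3.3]{Isc86}.
\item[(P4)] Under $\P_{X_0}$, $X$ is the sum of the atoms $\nu_i$ of a Poisson process
with intensity $\N_{X_0}=\int\N_z\,X_0(dz)$ \cite[Theorem~II.7.3]{Per02}.
\end{itemize}

By (P2), only finitely many of the $\nu_i$ travel further than any given positive
distance from their starting points. Hence on $\cO$ the local time is the locally finite
sum of their local times, and the range is the locally finite union of their ranges. In
particular $\mR\cap S_\delta$ is compact, and under $\P_{\delta_0}$ so is $\mR$. For
fixed $x\in\cO$, (P2) also shows that a.s.\ $x\in\mR$ implies $L^x>0$. By Fubini's
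theorem, under $\N_0$ and under $\P_{X_0}$,
\begin{equation}\label{null}
\{x\in\mR\cap\cO:L^x=0\}\ \text{ is a.s.\ Lebesgue null.}
\end{equation}

\begin{lemma}\label{lpde}
Let $x,y\in\R^d$, $\lambda,\lambda'\in[0,\infty]$ and $0\le\varphi\in C_c^\infty(\R^d)$.
With the convention $\infty\cdot0=0$, the function
$v(z)=\N_z(1-e^{-\lambda L^x-\lambda'L^y-I(\varphi)})$ is a smooth solution of
$\Delta v=v^2-2\varphi$ on $\R^d\setminus\{x,y\}$.
\end{lemma}

\begin{proof}
Let $\lambda,\lambda'<\infty$, let $\rho_n$ be a smooth probability density supported in
$B(0,1/n)$, and put
$\varphi_n=\varphi+\lambda\rho_n(\cdot-x)+\lambda'\rho_n(\cdot-y)$. If
$m=|z-x|\wedge|z-y|>2/n$, then
\[
1-e^{-I(\varphi_n)}\le1-e^{-I(\varphi)}+1(\mR\not\subset B(z,m/2)).
\]
By (P1)--(P3) and dominated convergence, $v_{\varphi_n}\to v$ pointwise and locally
boundedly off $\{x,y\}$. Interior elliptic estimates show that such a limit of solutions
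is a smooth solution. The same bound allows us to let $\lambda$ or $\lambda'$ increase
to $\infty$.
\end{proof}

The next lemma serves only to deal with a neighbourhood of the origin in
Theorem~\ref{t1}. It is also used in \cite{Hong20}; we include a proof.

\begin{lemma}\label{lzero}
$L^0>0$, $\N_0$-a.s.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\R^d)$ be radial and vanish on some $B(0,\delta)$. It
suffices to show that $\kappa=\N_0(\chi(0)(1-e^{-I(\varphi)}))$ is zero. For
$0<\lambda\le\infty$ and $t=|z|$, let
$q_\lambda(t)=\N_z(e^{-\lambda L^0}(1-e^{-I(\varphi)}))$. This is bounded, and it is the
difference of two functions from Lemma~\ref{lpde}. Hence
\[
(t^{d-1}q_\lambda')'\ge t^{d-1}\,\N_z(1-e^{-\lambda L^0})\,q_\lambda\ge0
\quad\text{on }(0,\delta).
\]
As $q_\lambda$ is bounded and $t^{1-d}$ is not integrable at $0$, it follows that
$q_\lambda'\ge0$ there. For $\lambda<\infty$, (P1) and Fatou's lemma give
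$q_\lambda(0+)\ge\kappa$. So $q_\infty\ge\kappa$ on $(0,\delta)$, and
\[
t^{d-1}q_\infty'(t)\ge\kappa\int_0^ts^{d-1}V(s)\,ds\ge\kappa\, t^{d-2}.
\]
Since $q_\infty$ is bounded, $\kappa=0$.
\end{proof}

\section{Convergence of the mean measures}\label{s3}

\begin{proposition}\label{p1}
There are constants $c_+>0>c_-$ such that the nonnegative fields
$Z^\pm_r=\xi^\pm_r/(c_\pm r^\theta)$ satisfy, for all $r>0$ and $a=|z-x|>0$,
\[
\N_z(Z^\pm_r(x))\lesssim a^{-p},\qquad
\big|\N_z(Z^\pm_r(x))-a^{-p}\big|\lesssim r^\theta a^{-p-\theta}.
\]
\end{proposition}

\begin{proof}
Fix the sign. By (P1), $\N_z(\xi^\pm_r(x))=r^{-2}h(a/r)$ for some function $h$, and
$|h(t)|\lesssim t^{-2}$ by (P2) and (P3). This gives both bounds for $a\le r$. It remains
to find $c_\pm\ne0$ such that
\begin{equation}\label{hasym}
h(t)=c_\pm t^{-p}(1+O(t^{-\theta})),\qquad t>1 .
\end{equation}

The function $h$ does not vanish on $(1,\infty)$. For the sign $+$ this is clear. For the
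sign $-$, take $x'\in B(x,r/2)$ closer to $z$ than $x$ is. By (P2) the event
$\{L^{x'}>0=L^x\}$ has positive $\N_z$-measure, and $\xi^-_r(x)<0$ on it.

By Lemma~\ref{lpde}, both $V$ and $V-h$ are radial solutions of $\Delta v=v^2$ for $t>1$.
As in \cite{MP19,HMP20} we pass to logarithmic coordinates. The bounded function
$Y(\tau)=e^{2\tau}h(e^\tau)$, $\tau>0$, solves
\[
Y''+(d-6)Y'-\lambda_dY=-Y^2 .
\]
The characteristic roots of the left side are $-\theta$ and $\beta=\theta+6-d>0$, so
$\zeta=Y'+\theta Y$ solves $\zeta'=\beta\zeta-Y^2$. Since $Y$ is bounded, $\zeta$ has no
component $e^{\beta\tau}$, and therefore
\begin{equation}\label{ode}
Y'(\tau)+\theta Y(\tau)=\int_0^\infty e^{-\beta s}\,Y(\tau+s)^2\,ds .
\end{equation}

Next, $|Y|$ decreases to $0$. For the sign $+$ this holds because
$Y(\tau)=\N_z(\xi^+_{e^{-\tau}}(x))$ when $|z-x|=1$. For the sign $-$ it holds because
$e^{\theta\tau}Y$ is negative and, by \eqref{ode}, increasing. So \eqref{ode} gives
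\[
\big|(\log|Y|)'+\theta\big|\le|Y|/\beta .
\]
Hence $Y$ decays exponentially, and thus $\log|Y(\tau)|+\theta\tau$ has a finite limit.
Its distance from the limit is at most
$\beta^{-1}\int_\tau^\infty|Y|=O(e^{-\theta\tau})$. This is \eqref{hasym}.
\end{proof}

\section{Second moments and the rate of convergence}\label{s4}

Given $r>0$, let $Z_1,Z_2$ be any two of the fields $Z^\pm_\rho$ with $\rho\in[r/2,r]$,
not necessarily of the same sign, and set $D=Z_1-Z_2$.

\begin{proposition}\label{p2}
For all $r>0$ and all distinct $x,y,z$,
\[
\big|\N_z(D(x)D(y))\big|\lesssim
r^{2\theta}\,|x-y|^{-p}\,(|z-x|\wedge|z-y|)^{-3\theta}.
\]
\end{proposition}

The proof is given in Section~\ref{s6}. Define measures on $\cO$ by
$\mu^\pm_r(dx)=Z^\pm_r(x)\,dx$, and put $\gamma=(d-1)\theta/2$. Since
$\theta>2/(d+1)$ in both dimensions,
\begin{equation}\label{gamma}
1-\theta<\gamma\le\theta .
\end{equation}

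\begin{proposition}\label{prate}
Let $\|\cdot\|_1$ be the norm of $L^1(\N_0)$ or of $L^1(\P_{X_0})$. For each bounded
Borel function $\phi$ with compact support in $\cO$ there is a random variable
$\ell(\phi)$, the same for both signs, such that
\[
\|\mu^\pm_r(\phi)-\ell(\phi)\|_1=O(r^\gamma)\quad\text{as }r\downarrow0 .
\]
\end{proposition}

\begin{proof}
Assume $|\phi|\le1_K$ with $K\subset\cO$ compact, and let
$r\le r_0=1\wedge\frac12\dist(K,S(X_0))$. Constants in this proof may depend on $K$ and
$X_0$, but not on $\phi$. It suffices to prove $\|\int\phi D\|_1\lesssim r^\gamma$, since
we can then sum over dyadic scales.

Let $z\in S(X_0)$ and $x,y\in K$. If $|x-y|\le r$, then
$|\N_z(D(x)D(y))|\lesssim r^{-\theta}$, because $|D|\lesssim r^{-\theta}$ and
$\N_z|D(x)|\lesssim1$ by Proposition~\ref{p1}. If $|x-y|>r$ we use Proposition~\ref{p2}.
Thus
\[
\N_z\Big(\Big(\int\phi D\Big)^2\Big)\lesssim
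r^{d-\theta}+r^{2\theta}\int_{r<|w|\le\operatorname{diam}K}|w|^{-p}\,dw
\lesssim r^{2\gamma},
\]
as the last integral is $O(r^{-\theta})$ for $d=2$ and $O(1)$ for $d=3$. Now
$\int\phi D$ vanishes unless $\mR\not\subset B(z,r_0)$. So (P2) and the Cauchy--Schwarz
inequality give
\begin{equation}\label{NL1}
\N_z\Big|\int\phi D\Big|\lesssim r^\gamma\qquad\text{for all }z\in S(X_0).
\end{equation}
This settles the case of $\N_0$.

Under $\P_{X_0}$, let a superscript $i$ denote evaluation on the cluster $\nu_i$. For
$\xi=\xi^\pm_\rho$ we have $\chi=\prod_i\chi^i$ and $\chi+\xi=\prod_i(\chi^i+\xi^i)$ on
$K$. All factors lie in $[0,1]$, and all but finitely many equal $1$. Telescoping twice,
\begin{equation}\label{telescope}
\Big|\xi-\sum_i\xi^i\prod_{j\ne i}\chi^j\Big|\le\sum_{i<j}|\xi^i|\,|\xi^j| .
\end{equation}
At $x\in K$ the right side has mean $\frac12(\N_{X_0}|\xi(x)|)^2\lesssim r^{2\theta}$.
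Dividing by $|c_\pm|\rho^\theta$ and applying the Mecke formula
\cite[Theorem~4.1]{LP18}, we get
\[
\E_{X_0}\Big|\int\phi D\Big|
\le\E_{X_0}\sum_i\Big|\int\phi D^i\prod_{j\ne i}\chi^j\Big|+Cr^\theta
=\E_{X_0}\int\N_{X_0}(d\nu)\Big|\int\phi\chi\,D(\nu)\Big|+Cr^\theta .
\]
In the last term $\chi$ is evaluated on $X$ and $D$ on $\nu$. Apply \eqref{NL1} with
$\phi\chi$ in place of $\phi$, and recall that $\gamma\le\theta$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s5}

In Sections~\ref{s5.1} and~\ref{s5.2} we work under either $\N_0$ or $\P_{X_0}$.

\subsection{Construction of the measure}\label{s5.1}

Let $0\le\phi\in C_c(\cO)$ and $r_n=n^{-2/\gamma}$. The errors in
Proposition~\ref{prate} are summable along $(r_n)$, so
$\mu^\pm_{r_n}(\phi)\to\ell(\phi)$ a.s. Since $r^\theta\mu^+_r(\phi)$ is nondecreasing in
$r$ and $r_{n+1}/r_n\to1$, also $\mu^+_r(\phi)\to\ell(\phi)$ a.s.\ as $r\downarrow0$.
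Letting $\phi$ run through a countable family which determines vague convergence, we
obtain a random Radon measure $\mu$ on $\cO$ such that a.s.
\begin{equation}\label{vague}
\mu^+_r\to\mu\ \ (r\downarrow0)\qquad\text{and}\qquad
\mu^-_{r_n}\to\mu\ \ (n\to\infty),\qquad\text{vaguely on }\cO.
\end{equation}
In particular $\ell(\phi)=\mu(\phi)$ a.s.\ for each $\phi\in C_c(\cO)$. Define
$\cL=\alpha c_+\mu$.

Fix an outcome for which \eqref{vague} holds, let $0\le\phi\in C_c(\cO)$, and put
\[
\Lambda(\lambda)=\int\phi(x)e^{-\lambda L^x}1(L^x>0)\,dx .
\]
Taking $\lambda=r^{d-4}$ in \eqref{vague} gives
$\lambda^\alpha\Lambda(\lambda)\to c_+\mu(\phi)$. We have
$\cL^\lambda(\phi)=-\lambda^{1+\alpha}\Lambda'(\lambda)$, and $\Lambda$ is convex. So for
$t>1$,
\[
\lambda^\alpha\,\frac{\Lambda(\lambda)-\Lambda(t\lambda)}{t-1}\le\cL^\lambda(\phi)\le
\lambda^\alpha\,\frac{\Lambda(\lambda/t)-\Lambda(\lambda)}{1-1/t}.
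\]
Letting $\lambda\to\infty$ and then $t\downarrow1$, we find
$\cL^\lambda(\phi)\to\alpha c_+\mu(\phi)$. Hence
\begin{equation}\label{Lvague}
\cL^\lambda\to\cL\ \text{ vaguely on }\cO,\quad\text{a.s.}
\end{equation}
Karamata's Tauberian theorem \cite[Section~XIII.5]{Fel71}, applied to the Laplace
transform $\Lambda$, gives in addition
\begin{equation}\label{tauber}
\lambda^\alpha\int\phi(x)1(0<L^x<1/\lambda)\,dx\to
\frac{c_+\mu(\phi)}{\Gamma(1+\alpha)}=\frac{\cL(\phi)}{\alpha\Gamma(1+\alpha)} .
\end{equation}
(If $\mu(\phi)=0$, simply bound the integral by $e\Lambda(\lambda)$.)

\subsection{The support}\label{s5.2}

\begin{proposition}\label{psupp}
The support of $\cL$ in $\cO$ is a.s.\ $\pmR\cap\cO$.
\end{proposition}

One inclusion rests on the following pathwise lemma, which says that an interface
produces a layer of volume at least of order $r$. It is a variant of the criteria for
constancy in \cite{Bre02}. For a ball $U$, let $tU$ be the concentric ball with $t$ times
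the radius.

\begin{lemma}\label{liso}
Let $U$ be an open ball with $\overline{2U}\subset\cO$. If
\[
\liminf_{r\downarrow0}\ \frac1r\int_{2U}\big(|\xi^+_r|+|\xi^-_r|\big)\,dx=0,
\]
then $U\cap\pmR=\emptyset$.
\end{lemma}

\begin{proof}
Let $k_r=r^{-d}k(\cdot/r)$, where $k$ is a fixed smooth probability density supported in
$B(0,1/2)$. We have $\int\nabla k_r=0$ and
$|\chi(x)-\chi(y)|=\chi(x)(1-\chi(y))+\chi(y)(1-\chi(x))$. So for small $r$,
\[
\int_U|\nabla(\chi*k_r)|\lesssim
r^{-d-1}\int_{\frac32U}\chi(x)\int_{B(x,r/2)}(1-\chi(y))\,dy\,dx .
\]
Now $1-\chi(y)=\xi^+_r(y)+1-\exp(-r^{d-4}L^y)$, and
\[
r^{-d}\int_{B(x,r/2)}\big(1-\exp(-r^{d-4}L^y)\big)\,dy\lesssim
1\wedge I(\psi^x_r)\lesssim1-e^{-I(\psi^x_r)} .
\]
Therefore $\int_U|\nabla(\chi*k_r)|\lesssim r^{-1}\int_{2U}(|\xi^+_r|+|\xi^-_r|)$. By
the hypothesis, $\nabla\chi=0$ in $U$ in the sense of distributions, so $\chi$ is a.e.\
constant on $U$. If the constant is $0$ then $U\subset\mR$. If it is $1$ then
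$U\cap\mR=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{psupp}]
The measures $\mu^+_r$ vanish on the open set $\cO\setminus\mR$. By \eqref{null}, the
measures $\mu^-_r$ vanish on the open set $\cO\cap\operatorname{Int}(\mR)$. By
\eqref{vague}, $\mu$ vanishes on both sets, so its support lies in $\pmR$.

Conversely, for each ball $U$ with rational centre and radius and with
$\overline{3U}\subset\cO$, choose a continuous $\phi_U$ with
$1_{2U}\le\phi_U\le1_{3U}$. By Proposition~\ref{prate} and \eqref{gamma}, the norms of
$r^{\theta-1}(\mu^\pm_r(\phi_U)-\mu(\phi_U))$ are summable over $r=2^{-n}$. So a.s., for
all such $U$,
\[
\mu^\pm_r(\phi_U)=\mu(\phi_U)+o(r^{1-\theta})\qquad\text{along }r=2^{-n}.
\]
If $\mu(3U)=0$, this gives
$\int_{2U}|\xi^\pm_r|\le|c_\pm|r^\theta\mu^\pm_r(\phi_U)=o(r)$ along $r=2^{-n}$, and
Lemma~\ref{liso} shows that $U\cap\pmR=\emptyset$. Every point of $\cO$ outside the
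support of $\mu$ belongs to a ball $U$ of this kind with $\mu(3U)=0$.
\end{proof}

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{t1} and Corollary \ref{c3}]
By (P1) and Lemma~\ref{lzero}, $\N_0$-a.s.\ there is an $\eta>0$ such that $L^x\ge\eta$
for $0<|x|<\eta$. The same holds under $\P_{\delta_0}$, where $L$ dominates the local
time of any one cluster. Hence $B(0,\eta)\subset\mR$, and $\pmR$ is a compact subset of
$\cO=\R^d\setminus\{0\}$. By Proposition~\ref{psupp}, $\cL$ is a finite measure on
$\R^d$ with support $\pmR$. Moreover $\cL^\lambda(B(0,\eta))\to0$, and the rest of the
mass of $\cL^\lambda$ lies in the compact set $\mR\setminus B(0,\eta)\subset\cO$. So the
convergence in \eqref{Lvague} is weak convergence on $\R^d$. The same reasoning applied
to \eqref{tauber} proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The support is given by Proposition~\ref{psupp}. The measures $\cL^\lambda|_{S_\delta}$
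and $\cL|_{S_\delta}$ are carried by the compact set $\mR\cap S_\delta\subset\cO$. By
\eqref{Lvague} it is therefore enough to show that $\cL(\partial S_\delta)=0$ a.s. Since
$\xi^+_r\le\sum_i(\xi^+_r)^i$, Proposition~\ref{p1} bounds $\E_{X_0}Z^+_r$ on compact
subsets of $\cO$, uniformly in $r$. So the mean measure of $\cL$ is absolutely
continuous. Finally, each point of $\partial S_\delta$ lies on the boundary of an open
ball of radius $\delta$ which misses $\partial S_\delta$. Thus $\partial S_\delta$ has no
density point and is Lebesgue null.
\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s6}

\subsection{An identity and a comparison lemma}

Both sides of the inequality in Proposition~\ref{p2} are homogeneous of degree
$-2-2\theta$ in $(r,x,y,z)$, so we may assume $|x-y|=1$. All functions in this section
are functions of $z\in\R^d\setminus\{x,y\}$. Write
\[
a=|z-x|,\qquad b=|z-y|,\qquad m=a\wedge b,\qquad M=a\vee b,
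\]
so that $ab=mM$ and $M\ge1/2$. Define
\[
u(z)=\N_z(1-\chi(x)\chi(y)),\qquad \cA=2u-\Delta .
\]
By (P2), $u\ge\lambda_dm^{-2}$.

\begin{lemma}\label{lid}
Let $\xi$ be one of the variables $\xi^\pm_\rho(x)$, and let $\xi'$ be one of the
variables $\xi^\pm_{\rho'}(y)$ or $1-\chi(y)$. Put $f=\N_z(\xi\chi(y))$,
$g=\N_z(\chi(x)\xi')$ and $w=\N_z(\xi\xi')$. Then
\begin{equation}\label{identity}
\cA w=2fg+2fw+2gw+w^2 .
\end{equation}
\end{lemma}

\begin{proof}
In the definition of $u$, replace $\chi(x)$ by $\chi(x)+\xi$, or $\chi(y)$ by
$\chi(y)+\xi'$, or both. We get $u-f$, $u-g$ and $u-f-g-w$, respectively. By
Lemma~\ref{lpde}, $u$ and these three functions solve $\Delta v=v^2-2\varphi$ with
$\varphi=0,\varphi_1,\varphi_2,\varphi_1+\varphi_2$. Here $\varphi_1$ is $0$ or
$\psi^x_\rho$, and $\varphi_2$ is $0$ or $\psi^y_{\rho'}$. In the alternating sum of the
four equations the sources cancel, leaving
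\[
-\Delta w=(u-f-g-w)^2-(u-f)^2-(u-g)^2+u^2 .
\]
Expanding the squares gives \eqref{identity}.
\end{proof}

\begin{lemma}\label{lmax}
Let $0<s<p$ and $A,B\ge0$. Suppose that $v$ is bounded and $C^2$ on
$\R^d\setminus\{x,y\}$, and tends to $0$ at infinity. Then, with $C_s$ depending only on
$s$ and $d$,
\[
|\cA v|\le m^{-2}(Aa^{-s}+Bb^{-s})\qquad\text{implies}\qquad
|v|\le C_s(Aa^{-s}+Bb^{-s}).
\]
In particular, $|\cA v|\le Am^{-2-s}$ implies $|v|\le2C_sAm^{-s}$.
\end{lemma}

\begin{proof}
We may assume $A,B>0$. We have $\Delta a^{-s}=s(s+2-d)a^{-s-2}$ and
$2u\ge p(p+2-d)m^{-2}$. Since $s<p$, it follows that
$\cA a^{-s}\ge C_s^{-1}m^{-2}a^{-s}$ for some $C_s>0$, and likewise for $b^{-s}$. So
$\tilde v=\pm v-C_s(Aa^{-s}+Bb^{-s})$ satisfies $\cA\tilde v\le0$. It tends to $-\infty$
at $x$ and $y$, and to $0$ at infinity. At a positive maximum of $\tilde v$ we would have
$\cA\tilde v>0$. Hence $\tilde v\le0$.
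\end{proof}

\subsection{The estimate}

Choose $Z,Z'\in\{Z_1,Z_2\}$, and let $\eps,\eps'$ be their normalizing factors
$c_\pm\rho^\theta$, so that $|\eps|,|\eps'|\lesssim r^\theta$. Define the nonnegative
functions
\begin{gather*}
H=\N_z(Z(x)),\qquad J=\N_z\big(Z(x)(1-\chi(y))\big),\qquad
F=H-J=\N_z(Z(x)\chi(y)),\\
G=\N_z(\chi(x)Z'(y)),\qquad W=\N_z(Z(x)Z'(y)),\qquad
g_0=\N_z\big(\chi(x)(1-\chi(y))\big).
\end{gather*}
Lemma~\ref{lid}, with $\xi'=1-\chi(y)$ and then with $\xi'=\eps'Z'(y)$, gives
\begin{align}
\cA J&=2g_0H+\eps(2H-J)J,\label{eqJ}\\
\cA W&=2FG+2\eps FW+2\eps'GW+\eps\eps'W^2 .\label{eqW}
\end{align}
From $|\eps Z|,|\eps'Z'|\le1$, Proposition~\ref{p1} and (P2) we get
\begin{equation}\label{crude}
F,\ J,\ |\eps'|W\le H\lesssim a^{-p},\qquad
G,\ |\eps|W\lesssim b^{-p},\qquad g_0,\ |\eps|J\lesssim b^{-2}.
\end{equation}
In particular $J$ and $W$ are bounded and vanish at infinity, so Lemma~\ref{lmax} applies
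to them and to their linear combinations.

For a quantity depending on $(Z,Z')$, let $\sd_1$ denote its value at $Z=Z_1$ minus its
value at $Z=Z_2$, and define $\sd_2$ in the same way using $Z'$. Then
$\N_z(D(x)D(y))=\sd_1\sd_2W$. We apply Lemma~\ref{lmax} five times. The exponents $s$
which occur all lie in $(0,p)$, because $0<\theta<1$. Each bound holds for all choices of
$Z$ and $Z'$.

\medskip
\noindent\emph{Step 1: $J$.} By \eqref{eqJ} and \eqref{crude},
\[
|\cA J|\lesssim a^{-p}b^{-2}=a^{-\theta}m^{-2}M^{-2}\lesssim m^{-2}a^{-1-\theta}.
\]
Hence $J\lesssim a^{-1-\theta}$.

\medskip
\noindent\emph{Step 2: $\sd_1J$.} Proposition~\ref{p1} gives
$|\sd_1H|\lesssim r^\theta a^{-p-\theta}$. By \eqref{eqJ} and Step~1,
\[
|\cA\,\sd_1J|\lesssim r^\theta a^{-p-\theta}b^{-2}+r^\theta a^{-p}a^{-1-\theta}
\lesssim r^\theta m^{-2}a^{-1-2\theta}.
\]
Hence $|\sd_1J|\lesssim r^\theta a^{-1-2\theta}$. Since $F=H-J$ and $1+a\le3M$, we obtain
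the first of the bounds
\begin{equation}\label{dF}
|\sd_1F|\lesssim r^\theta Ma^{-2-2\theta},\qquad
|\sd_2G|\lesssim r^\theta Mb^{-2-2\theta},
\end{equation}
and the second follows by symmetry.

\medskip
\noindent\emph{Step 3: $W$.} By \eqref{crude}, each term on the right of \eqref{eqW} is
$O(m^{-p}M^{-p})$, which is $O(m^{-2-s})$ for any $s\in[\theta,p)$. Taking $s=\theta$ and
$s=1+3\theta/2$, we get
\begin{equation}\label{W}
W\lesssim m^{-\theta},\qquad W^2\lesssim m^{-2-3\theta}.
\end{equation}

\medskip
\noindent\emph{Step 4: $\sd_1W$ and $\sd_2W$.} By \eqref{crude} and \eqref{W}, each of
the last three terms in \eqref{eqW} is
$O(r^\theta m^{-p}W)=O(r^\theta m^{-2-2\theta})$. By \eqref{dF},
\[
|\sd_1(FG)|=G\,|\sd_1F|\lesssim r^\theta Ma^{-\theta}(mM)^{-p}
\lesssim r^\theta m^{-2-2\theta}.
\]
Hence $|\sd_1W|\lesssim r^\theta m^{-2\theta}$, and by symmetry
$|\sd_2W|\lesssim r^\theta m^{-2\theta}$.

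\medskip
\noindent\emph{Step 5: $\sd_1\sd_2W$.} Since $\eps F$ depends only on $Z$, and $\eps'G$
only on $Z'$,
\[
\cA\,\sd_1\sd_2W=2\,\sd_1F\,\sd_2G+2\,\sd_1(\eps F\,\sd_2W)+2\,\sd_2(\eps'G\,\sd_1W)
+\sd_1\sd_2(\eps\eps'W^2).
\]
By \eqref{dF}, the first term is $O(r^{2\theta}m^{-2-2\theta}M^{-2\theta})$. By Step~4,
the next two are $O(r^{2\theta}m^{-p-2\theta})$. By \eqref{W}, the last is
$O(r^{2\theta}m^{-2-3\theta})$. So all four are $O(r^{2\theta}m^{-2-3\theta})$, and
Lemma~\ref{lmax} gives
\[
|\N_z(D(x)D(y))|=|\sd_1\sd_2W|\lesssim r^{2\theta}m^{-3\theta}.
\]
This proves Proposition~\ref{p2}.\qed

\begin{thebibliography}{99}

\bibitem{Bre02} H.~Brezis. How to recognize constant functions. Connections with Sobolev
spaces. \emph{Russian Math. Surveys} 57 (2002), 693--708.

\bibitem{DIP89} D.~A.~Dawson, I.~Iscoe and E.~A.~Perkins. Super-Brownian motion: path
properties and hitting probabilities. \emph{Probab. Theory Related Fields} 83 (1989),
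135--205.

\bibitem{Fel71} W.~Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{Hong18} J.~Hong. Renormalization of local times of super-Brownian motion.
\emph{Electron. J. Probab.} 23 (2018). arXiv:1711.06447, where the result cited is
Theorem~1.1.

\bibitem{Hong20} J.~Hong. On the boundary local time measure of super-Brownian motion.
\emph{Electron. J. Probab.} 25 (2020), 1--66. arXiv:2001.09137.

\bibitem{HMP20} J.~Hong, L.~Mytnik and E.~Perkins. On the topological boundary of the
range of super-Brownian motion. \emph{Ann. Probab.} 48 (2020), 1168--1201.

\bibitem{Hug19} T.~Hughes. A boundary local time for one-dimensional super-Brownian
motion and applications. \emph{Electron. J. Probab.} 24 (2019). arXiv:1804.08687.

\bibitem{Isc86} I.~Iscoe. A weighted occupation time for a class of measure-valued
branching processes. \emph{Probab. Theory Related Fields} 71 (1986), 85--116.

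\bibitem{LP18} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge
University Press, 2018.

\bibitem{Leg99} J.-F.~Le~Gall. \emph{Spatial Branching Processes, Random Snakes and
Partial Differential Equations}. Birkh\"auser, 1999.

\bibitem{MP19} L.~Mytnik and E.~Perkins. The dimension of the boundary of super-Brownian
motion. \emph{Probab. Theory Related Fields} 174 (2019), 821--885.

\bibitem{Per02} E.~Perkins. Dawson--Watanabe superprocesses and measure-valued
diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)},
Lecture Notes in Math. 1781. Springer, 2002.

\bibitem{Sug89} S.~Sugitani. Some properties for the measure-valued branching diffusion
processes. \emph{J. Math. Soc. Japan} 41 (1989), 437--462.

\end{thebibliography}

\end{document}
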